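# Vanishing of extensions between standard modules over KLR algebras of arbitrary type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kleshchev and Steinberg proved that there are no nonzero homomorphisms between distinct standard modules over a KLR algebra of finite type. We prove that $\operatorname{Ext}^j(\Delta(\lambda),\Delta(\mu))=0$ for all $j$ below an explicit number $c(\lambda,\mu)$, which is positive when $\lambda\ne\mu$. This holds in every symmetrizable type, over every field, and for every convex preorder, imaginary roots included. For orders adapted to a Dynkin quiver, $c(\lambda,\mu)$ is exactly the first nonvanishing degree. We also prove the Kleshchev–Steinberg freeness hypothesis, and the existence of stratifications, in the same generality as the vanishing theorem.

## 1. Introduction

### Previous results

Kleshchev and Steinberg [KS, Theorem A] proved in finite type that $\operatorname{Hom}(\Delta(\lambda),\Delta(\mu))=0$ for $\lambda\neq\mu$. Their proof rests on [KS, Hypothesis 3.1]: a cuspidal standard module is free of finite rank over each $k[x_r]$. They verify this in finite type using [KP], and expect it to hold more generally.

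Stratifications by standard modules were constructed in finite type in [Ka, BKM], and in various symmetric affine cases in [Mc, KM, MM]. The most general result known to us is Murata's [Mu], valid over any field. It covers all convex orders in affine type. In arbitrary type it covers the preorders attached to a reduced word, for which all imaginary roots lie in one class. For standard modules built only from the inversions of that word, Hom-vanishing can be obtained by combining [Mu] with the argument of [KS].

Buursma, Kleshchev and Steinberg [BKS] computed the higher Ext groups in type $A_2$, and in type $A$ when the weight is a root. We know of no earlier general vanishing range for $\lambda<\mu$ beyond degree zero, even in finite type.

### Definitions

Fix a symmetrizable Cartan matrix $(a_{ij})_{i,j\in I}$, with positive roots $\Phi^+$, and a field $k$. Let $R(\alpha)$ be the KLR algebra, with generators $e(\nu),x_r,\tau_r$ and arbitrary parameters $Q_{ij}(u,v)=Q_{ji}(v,u)$ as in [KKK, §1.2]. For $i\ne j$, the polynomial $Q_{ij}$ is weighted homogeneous and contains $u^{-a_{ij}}$ and $v^{-a_{ji}}$ with nonzero coefficients. We write $\circ$ for the induction product and suppress grading shifts. Hom and Ext include all internal degrees.

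Take a total preorder on $\Phi^+$, and let $S$ be its ordered set of equivalence classes. For $U\subset S$, let $\Gamma_U$ be the monoid generated by the roots whose class lies in $U$. We assume that the preorder is *convex* [TW], meaning that for every $s\in S$,
$$x+a=y+b,\quad x\in\Gamma_{>s},\ y\in\Gamma_{<s},\ a,b\in\Gamma_s\quad\Longrightarrow\quad x=y=0.\tag{1}$$
All convex orders and all slope functions give examples. Condition (1) implies
$$\Gamma_U\cap\Gamma_{S\setminus U}=0\quad\text{for every upper set }U\subset S.\tag{2}$$

A *word* of a module $M$ is a sequence $\nu$ with $e(\nu)M\ne0$. A *prefix* (or *suffix*) of $M$ is the weight of an initial (or final) segment of such a word. For $\gamma\in\Gamma_s$, an $R(\gamma)$-module is *semicuspidal* if all its prefixes lie in $\Gamma_{\le s}$. These are the modules over the quotient $C(\gamma)$ of $R(\gamma)$ by the idempotents $e(\nu)$ that violate this condition.

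A *type* is a finitely supported family $\mu=(\mu_s)_{s\in S}$ with $\mu_s\in\Gamma_s$. Types are added componentwise. Put $\mu_U=\sum_{s\in U}\mu_s$, and call $\mu_S$ the weight of $\mu$. We also regard $\mu$ as the sequence of its nonzero entries $\mu_{s_1},\dots,\mu_{s_m}$, where $s_1>\dots>s_m$. Its *standard module* is
$$\Delta(\mu)=C(\mu_{s_1})\circ\cdots\circ C(\mu_{s_m}).$$
Let $\ell(\mu)=\sum_s\ell(\mu_s)$, where $\ell(\mu_s)$ is the least number of roots of class $s$ with sum $\mu_s$.

For a convex order in finite type, types are Kostant partitions and $\ell$ counts their parts. There $\Delta(\mu)$ is a nonzero finite direct sum of copies of the standard module of [KS], because the standard module for $(\beta^m)$ is the projective cover of the unique graded simple $C(m\beta)$-module [KS, §2.3]. In general, the usual standard modules are the indecomposable summands of the $\Delta(\mu)$.

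For types of equal weight, write
$$\lambda\le\mu\iff \mu_U-\lambda_U\in\Gamma_U-\Gamma_{S\setminus U}\ \text{ for every upper set }U.$$
By (2) this is a partial order, and it is compatible with addition. Define
$$c(\lambda,\mu)=\min\sum_{t=1}^r\bigl(\ell(\mu^t)-1\bigr).$$
The minimum runs over all decompositions $\lambda=\sum_t\lambda^t$ and $\mu=\sum_t\mu^t$ into nonzero types with $\lambda^t\le\mu^t$. It is $\infty$ exactly when $\lambda\not\le\mu$. For Kostant partitions in finite type, $c(\lambda,\mu)$ is $\ell(\mu)$ minus the largest possible $r$.

By (1) and (2), a type with one entry is minimal. Hence **$c(\lambda,\mu)\ge1$ whenever $\lambda\ne\mu$.**

### New results

**Theorem A.** *For all types $\lambda,\mu$ of weight $\alpha$,*
$$\operatorname{Ext}^j_{R(\alpha)}(\Delta(\lambda),\Delta(\mu))=0\qquad\text{for all }j<c(\lambda,\mu).$$

In particular, if $\lambda\ne\mu$ then Hom vanishes. Moreover, $\operatorname{Ext}^1$ vanishes unless $\lambda=\lambda'+\kappa$ and $\mu=\mu'+\kappa$ with $\lambda'<\mu'$ and $\ell(\mu')=2$. The case $j=0$ in finite type is [KS, Theorem A].

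**Theorem B.** *Suppose that the order is adapted to a quiver of type ADE. Then $\le$ is the degeneration order, and over every field*
$$\min\{j:\operatorname{Ext}^j(\Delta(\lambda),\Delta(\mu))\ne0\}=c(\lambda,\mu)\qquad\text{for all }\lambda\le\mu.$$

For example, take type $A_3$ with the lexicographic order. Let $\mu$ consist of $m$ copies each of $\alpha_1+\alpha_2$ and $\alpha_2+\alpha_3$. Let $\lambda$ consist of $m$ copies each of $\alpha_2$ and $\alpha_1+\alpha_2+\alpha_3$. Every $\mu^t$ must contain the two roots of $\mu$ equally often, so the first nonzero Ext group is in degree $m$. We do not claim that the bound is attained for all other orders.

For a sequence $\rho=(\rho_1,\dots,\rho_l)$ of weights with sum $\alpha$, let $e_\rho$ be the unit of the subalgebra $R_\rho=\bigotimes_a R(\rho_a)$ of $R(\alpha)$. When each $C(\rho_a)$ is defined, put $C_\rho=\bigotimes_aC(\rho_a)$.

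**Theorem C.**

1. *Every $C(\gamma)$, with $\gamma\in\Gamma_s$, is free over each $k[x_r]$. The rank is finite if $\gamma$ is not a sum of two nonzero elements of $\Gamma_s$.*
2. *Every nonzero submodule $N\subset\Delta(\mu)$ has $e_\mu N\ne0$.*
3. *Refine $\le$ to a total order on the types of weight $\alpha$. Let $J_{>\mu}$ be the ideal of $R(\alpha)$ generated by the $e_\lambda$ with $\lambda$ after $\mu$, and let $J_{\ge\mu}=J_{>\mu}+R(\alpha)e_\mu R(\alpha)$. These ideals form a finite filtration of $R(\alpha)$. We have $(R(\alpha)/J_{>\mu})e_\mu\cong\Delta(\mu)$, and $J_{\ge\mu}/J_{>\mu}$ is a finite direct sum of copies of $\Delta(\mu)$.*

Part 1 extends the Kleshchev–Steinberg hypothesis to all types. Part 3 extends the stratification theorems above to all convex preorders in all types.

The method is to bound the depth of $\Delta(\mu)$ over the centre from below, and the support of the Ext groups from above. The use of $x_r$-torsion-freeness comes from [KS], and it plays the role of the Atiyah–Bott lemma on Euler classes. Lemma 2 is a form of the cuspidal decomposition of [TW]. Proposition 4 is a variant of Lusztig's reduction for affine Hecke algebras; compare [We]. The final step is the acyclicity argument of Peskine and Szpiro.

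## 2. Preliminaries

Let $n=\operatorname{ht}\alpha$ and $P=\bigoplus_\nu k[x_1,\dots,x_n]e(\nu)\subset R(\alpha)$. Let $S_\rho\subset S_n$ be the Young subgroup of $\rho$, and let $W^\rho$ be the set of shortest representatives of $S_n/S_\rho$. We use four standard facts [KL, Ro].

**(F1) Bases and centre.** The centre $Z(\alpha)=P^{S_n}$ is a polynomial ring in $n$ variables, namely the non-leading coefficients of
$$f_i(t)=\sum_\nu\prod_{a:\,\nu_a=i}(t-x_a)\,e(\nu)\qquad(i\in I).$$
Both $R(\alpha)$ and $Z_\rho=\bigotimes_aZ(\rho_a)$ are finite free over $Z(\alpha)$. The right $R_\rho$-module $R(\alpha)e_\rho$ has basis $\{\tau_we_\rho: w\in W^\rho\}$, compatibly with the filtration by length. So the words of an induction product are the shuffles of the words of its factors. There is an anti-involution of $R(\alpha)$ fixing the generators.

**(F2) Mackey filtration.** The module $e_{\beta,\gamma}(M_1\circ\dots\circ M_m)$ has a finite filtration whose layers are induced from $\boxtimes_b\, e_{\beta_b,\gamma_b}M_b$, where $\sum\beta_b=\beta$ and $\sum\gamma_b=\gamma$. The induction is from $R_{(\beta_1,\dots,\beta_m)}\otimes R_{(\gamma_1,\dots,\gamma_m)}$ to $R(\beta)\otimes R(\gamma)$.

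**(F3) Intertwiners** [KKK, §1.3]. Put $\varphi_re(\nu)=(\tau_r(x_r-x_{r+1})+1)e(\nu)$ if $\nu_r=\nu_{r+1}$, and $\varphi_re(\nu)=\tau_re(\nu)$ otherwise. These elements satisfy the braid relations. We have $\varphi_wp=w(p)\varphi_w$ for $p\in P$, and
$$\varphi_{w^{-1}}\varphi_we(\nu)=\prod_{a<b,\ w(a)>w(b),\ \nu_a\ne\nu_b}Q_{\nu_a\nu_b}(x_a,x_b)\,e(\nu).$$
Consequently $\varphi_u\varphi_w\in\varphi_{uw}P$.

**(F4) Serre relations.** For a finite-dimensional graded module $M$, the functional $\nu\mapsto\dim e(\nu)M$ on the free algebra $\mathbb Q\langle I\rangle$ vanishes on the Serre ideal. It therefore factors through $U(\mathfrak n^+)$.

**Lemma 1.** *The idempotents $e_\rho$, where $\rho$ runs over the weakly decreasing sequences of positive roots with sum $\alpha$, generate the unit ideal of $R(\alpha)$.*

*Proof.* Otherwise they all kill some graded simple module $L$, which is finite-dimensional. Its functional (F4) is nonzero on some PBW monomial $u_1\cdots u_l$, where the $u_a$ are root vectors of weakly decreasing weights $\rho_a$. Each $u_a$ is a linear combination of words of weight $\rho_a$. Hence $e_\rho L\ne0$, a contradiction. ∎

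**Lemma 2.**

(a) *An $R(\gamma)$-module with $\gamma\in\Gamma_s$ is semicuspidal if and only if all its suffixes lie in $\Gamma_{\ge s}$. If $\rho_1,\dots,\rho_l\in\Gamma_s$ have sum $\gamma$, then $C(\gamma)e_\rho\cong C(\rho_1)\circ\dots\circ C(\rho_l)$.*

(b) *For every nonzero $R(\alpha)$-module $M$, there is a type $\lambda$ such that $e_\lambda M$ is a nonzero $C_\lambda$-module.*

(c) *If $e_\lambda\Delta(\mu)\ne0$, then $\lambda\le\mu$. Moreover, $e_\mu e(w\nu)=0$ for every word $\nu$ of $C_\mu$ and every $1\ne w\in W^\mu$. Thus $e_\mu\Delta(\mu)=C_\mu$.*

*Proof.* (a) Let $\sigma\neq0$ be a suffix of a semicuspidal module. By Lemma 1, $\sigma$ is the sum of a weakly decreasing sequence of roots whose last term $\xi$ is again a suffix. Since $\gamma-\xi\in\Gamma_{\le s}$, condition (1) shows that $\xi$ has class at least $s$. Hence $\sigma\in\Gamma_{\ge s}$. The converse is symmetric.

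It follows that $e_\rho M$ is a $C_\rho$-module whenever $M$ is semicuspidal. For two factors, use prefixes on the first and suffixes on the second; then iterate. Also $C(\rho_1)\circ\dots\circ C(\rho_l)$ is semicuspidal, by (F1). So both modules in the statement represent the functor $M\mapsto e_\rho M$ on semicuspidal modules.

(b) Among the nonzero prefixes of $M$ that lie in some $\Gamma_t$, choose $\pi$ with $t$ maximal, and then with maximal height. By Lemma 1, every nonzero prefix is the sum of a weakly decreasing sequence of roots whose first term is a prefix. So all prefixes lie in $\Gamma_{\le t}$.

If $\pi=\alpha$ we are done. Otherwise, induction on height gives a type $\lambda'$ for the $R(\alpha-\pi)$-module $e_{\pi,\alpha-\pi}M$. Let $\pi'$ be its first entry. Then $\pi+\pi'$ is a prefix of $M$. The class of $\pi'$ is at most $t$ by (1), and differs from $t$ by the choice of $\pi$. So $\lambda=(\pi,\lambda')$ works.

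(c) Suppose that $e_\lambda e(w\nu)\ne0$, with $\nu$ a word of $C_\mu$ and $w\in W^\mu$. For an upper set $U$, the initial segment of $w\nu$ of weight $\lambda_U$ is a shuffle of initial segments of the blocks of $\nu$. Call their weights $p_s$. Then
$$\mu_U-\lambda_U=\sum_{s\in U}(\mu_s-p_s)-\sum_{s\notin U}p_s.$$
By (a), the two sums lie in $\Gamma_U$ and $\Gamma_{S\setminus U}$ respectively. Hence $\lambda\le\mu$. If $\lambda=\mu$, then both sums vanish for every $U$ by (2), which forces $w=1$. ∎

## 3. Localization over the centre

Put $D_{ij}=Q_{ij}$ for $i\ne j$, and $D_{ii}(u,v)=u-v$. Define $D_\rho\in Z_\rho$ by
$$D_\rho e(\nu)=\prod D_{\nu_a\nu_b}(x_a,x_b)\,e(\nu),$$
where the product is over the pairs $a<b$ lying in different blocks of $\rho$.

**Lemma 3.** *The elements $\varphi_we_\rho$, $w\in W^\rho$, form a basis of the right $R_\rho[D_\rho^{-1}]$-module $R(\alpha)e_\rho[D_\rho^{-1}]$.*

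*Proof.* Modulo terms of smaller length, $\varphi_we(\nu)$ equals $\tau_w\prod(x_a-x_b)e(\nu)$. The product is over the inversions of $w$ with $\nu_a=\nu_b$. Inversions of $w$ join different blocks, so this product becomes invertible. The transition matrix to the basis in (F1) is thus triangular with invertible diagonal. ∎

Fix $\alpha=\beta+\gamma$ with $\beta,\gamma\ne0$. Write
$$D=D_{(\beta,\gamma)},\qquad A=A_{\beta,\gamma}=(Z(\beta)\otimes Z(\gamma))[D^{-1}],\qquad F(M)=(e_{\beta,\gamma}M)[D^{-1}].$$
The ring $A$ is flat over $Z(\alpha)$. A subscript $A$ denotes $A\otimes_{Z(\alpha)}-$.

**Proposition 4.** *There is an idempotent $\varepsilon\in R(\alpha)_A$ such that $N\mapsto\varepsilon N$ is an equivalence from $R(\alpha)_A$-modules to $R_{\beta,\gamma}[D^{-1}]$-modules. It sends $M_A$ to $F(M)$. The words of $N$ are exactly the shuffles of $\nu'$ and $\nu''$, where $\nu'\nu''$ is a word of $\varepsilon N$ and $\nu'$ has weight $\beta$.*

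*Proof.* In $A[t]$ we have $f_i=f_i'f_i''$, where the factors are the polynomials (F1) for $\beta$ and $\gamma$. Their resultant divides $D$, so they are comaximal. Choose $g_i\in A[t]$ congruent to $1$ modulo $f_i'$ and to $0$ modulo $f_i''$.

Since $f_{\nu_a}(x_a)e(\nu)=0$, each $\eta_a=\sum_\nu g_{\nu_a}(x_a)e(\nu)$ is an idempotent of $P_A$. The idempotents
$$\varepsilon_T=\prod_{a\in T}\eta_a\prod_{a\notin T}(1-\eta_a),\qquad T\subset\{1,\dots,n\},$$
are orthogonal and sum to $1$. They satisfy $\varphi_w\varepsilon_T=\varepsilon_{wT}\varphi_w$.

Suppose that the ring $\varepsilon_Te(\nu)P_A$ is nonzero. In this ring, $x_a$ is a root of $f'_{\nu_a}$ for $a\in T$, and of $f''_{\nu_a}$ for $a\notin T$. Thus $\prod_{a\in T,\,\nu_a=i}(t-x_a)$ divides $f_i$ and is comaximal with $f_i''$, so it divides $f_i'$. Likewise the complementary product divides $f_i''$. Comparing degrees shows that these products equal $f_i'$ and $f_i''$. Hence $\nu|_T$ has weight $\beta$, and the natural map
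$$k[x_1,\dots,x_n]\Bigl[\,\prod_{a\in T,\ b\notin T}D_{\nu_a\nu_b}(x_a,x_b)^{-1}\Bigr]\longrightarrow\varepsilon_Te(\nu)P_A\tag{3}$$
is surjective. Whenever $\nu|_T$ has weight $\beta$, sending $f_i',f_i''$ to these two products defines a left inverse of (3). So (3) is an isomorphism for all such $T$ and $\nu$.

Let $T_0=\{1,\dots,\operatorname{ht}\beta\}$ and $\varepsilon=\varepsilon_{T_0}$. This element is symmetric in each of the two blocks, so it commutes with $R_{\beta,\gamma}$. By (3), we have $\varepsilon P_A=Pe_{\beta,\gamma}[D^{-1}]$. Tensoring over $P$ gives
$$\varepsilon M_A=F(M),\qquad R(\alpha)_A\,\varepsilon=R(\alpha)e_{\beta,\gamma}[D^{-1}].$$
By Lemma 3, the second module has basis $\varphi_w\varepsilon=\varepsilon_{wT_0}\varphi_w$, for $w\in W^{(\beta,\gamma)}$. Left multiplication by $\varepsilon$ kills all basis elements with $w\neq1$. Therefore $\varepsilon R(\alpha)_A\varepsilon=R_{\beta,\gamma}[D^{-1}]$.

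Every nonzero $\varepsilon_T$ has $T=wT_0$ for such a $w$. By (F3) and (3), the elements $\varphi_{w^{-1}}\varphi_w\varepsilon$ and $\varphi_w\varphi_{w^{-1}}\varepsilon_T$ are units of $\varepsilon P_A$ and $\varepsilon_TP_A$ respectively. So $\varepsilon$ generates the unit ideal, which gives the equivalence. Also, $\varphi_w$ maps $e(\nu)\varepsilon N$ bijectively onto $e(w\nu)\varepsilon_TN$. This gives the assertion about words. ∎

In particular, $M_A=0$ if and only if $F(M)=0$. For finitely generated modules, flat base change gives
$$\operatorname{Ext}^j_{R(\alpha)}(M,M')_A\cong\operatorname{Ext}^j_{R_{\beta,\gamma}[D^{-1}]}(FM,FM').\tag{4}$$

Write $\operatorname{add}M$ for the class of direct summands of finite direct sums of copies of $M$.

**Lemma 5.**

(a) *Let $\alpha\in\Gamma_s$. If $\beta,\gamma\in\Gamma_s$, then $F(C(\alpha))$ lies in $\operatorname{add}\,(C(\beta)\otimes C(\gamma))[D^{-1}]$. Otherwise $F(C(\alpha))=0$.*

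(b) *The module $F(\Delta(\mu))$ has a finite filtration in which each layer lies in $\operatorname{add}\,(\Delta(\mu')\boxtimes\Delta(\mu''))[D^{-1}]$, for some types $\mu',\mu''$ of weights $\beta,\gamma$ with $\mu'+\mu''=\mu$.*

*Proof.* (a) Let $N\ne0$ be a semicuspidal $R(\alpha)_A$-module, and let $\nu'\nu''$ be a word of $\varepsilon N$. Both $\nu'\nu''$ and $\nu''\nu'$ are words of $N$. So all prefixes of $\nu'$ and of $\nu''$ lie in $\Gamma_{\le s}$. By (1) we get $\beta,\gamma\in\Gamma_s$, and $\varepsilon N$ is semicuspidal in each factor.

Conversely, if $\beta,\gamma\in\Gamma_s$ and $\varepsilon N$ is semicuspidal in each factor, then $N$ is semicuspidal, because its words are shuffles. In this case Proposition 4 restricts to an equivalence between modules over $C(\alpha)_A$ and modules over $(C(\beta)\otimes C(\gamma))[D^{-1}]$. It sends $C(\alpha)_A$ to a finitely generated projective module.

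(b) Localize the filtration (F2). The element $D$ is central, so inverting it commutes with the induction in (F2). On each inducing module, $D$ acts as a multiple of every $D_{(\beta_b,\gamma_b)}$. Now apply (a) to each factor with $\beta_b,\gamma_b\neq0$. ∎

Let $X_\alpha=x_1\cdots x_n\in Z(\alpha)$.

**Lemma 6.** *Let $E$ be a finitely generated $Z(\alpha)$-module such that $A_{\beta,\gamma}\otimes_{Z(\alpha)} E=0$ for every decomposition $\alpha=\beta+\gamma$ with $\beta,\gamma\ne0$. Then $E$ has Krull dimension at most $1$. If a power of $X_\alpha$ kills $E$, then $\dim_kE<\infty$.*

*Proof.* Let $\mathfrak p\in\operatorname{Supp}E$, and let $K$ be an algebraic closure of its residue field. List the roots in $K$ of all the $f_i$, with multiplicity, as $y_1,\dots,y_n$, where $y_a$ is a root of $f_{i_a}$. Join $a$ and $b$ by an edge when $D_{i_ai_b}(y_a,y_b)=0$.

If this graph were disconnected, the map $Z(\alpha)\to K$ would factor through some $A_{\beta,\gamma}$. This would contradict $K\otimes E\ne0$. So the graph is connected.

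Along an edge, $D_{i_ai_b}$ is nonconstant and weighted homogeneous, and it contains a pure power of each variable. Hence $y_b$ is algebraic over $k(y_a)$, and $y_a=0$ if and only if $y_b=0$. It follows that $Z(\alpha)/\mathfrak p$ has transcendence degree at most $1$. If $X_\alpha\in\mathfrak p$, then all $y_a$ vanish, so $\mathfrak p$ is the graded maximal ideal. ∎

## 4. Proof of Theorem C

Depth is always taken over the centre, at its graded maximal ideal $\mathfrak m$. If part 1 of Theorem C holds for $\rho_1,\dots,\rho_l$, then
$$\operatorname{depth}\ C(\rho_1)\circ\dots\circ C(\rho_l)\ge l.\tag{5}$$
Indeed, under the right action of $Z_\rho$ this module is a finite direct sum of copies of $C_\rho$. The elements $X_{\rho_1},\dots,X_{\rho_l}$ form a regular sequence on it. The centre acts through the finite map $Z(\alpha)\to Z_\rho$, which preserves depth.

Write $R=R(\alpha)$ and $\bar R=R/J_{>\mu}$. By Lemma 2(b), the ideals $J_{\ge\mu}$ exhaust $R$.

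**Step 1: $\bar Re_\mu\cong\Delta(\mu)$.** By Lemma 2(c), the ideal $J_{>\mu}$ kills $\Delta(\mu)$. It remains to show that $J_{>\mu}$ contains each idempotent $e(\nu)$ in the kernel of $R_\mu\to C_\mu$.

If it does not, then some graded simple $\bar R$-module $L$ has $e(\nu)L\ne0$. Choose $\lambda$ for $L$ by Lemma 2(b). By Frobenius reciprocity, $L$ is a quotient of $\Delta(\lambda)$. Since $e_\mu L\ne0$, we get $\mu\le\lambda$. Since $e_\lambda L\ne0$, the type $\lambda$ is not after $\mu$. So $\lambda=\mu$, and $e_\mu L$ is a $C_\mu$-module. This contradicts $e(\nu)L\ne0$.

Consequently $e_\mu\bar Re_\mu=C_\mu$. By the anti-involution, $e_\mu\bar R$ is a finite free left $C_\mu$-module.

We now prove the theorem by induction on $n=\operatorname{ht}\alpha$.

**Step 2: part 2.** If $\mu$ has one entry, then $e_\mu=1$ and there is nothing to prove. Otherwise, part 1 holds for all entries of $\mu$ by induction. So $e(\nu)C_\mu$ is free over $k[x_a,x_b]$ whenever $a$ and $b$ lie in different blocks. Hence $D_\mu$ acts injectively on $C_\mu$, and Lemma 3 gives
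$$\Delta(\mu)\subset\bigoplus_{w\in W^\mu}\varphi_w\otimes C_\mu[D_\mu^{-1}].$$
By Lemma 2(c), $e_\mu$ kills every summand with $w\ne1$.

Take $v=\sum_w\varphi_w\otimes v_w\in\Delta(\mu)$ with some $v_u\ne0$. For $w\ne u$, write $u^{-1}w=w'y$ with $1\ne w'\in W^\mu$ and $y\in S_\mu$. Then $\varphi_{u^{-1}}\varphi_w\in\varphi_{w'}\varphi_yP$, so $\varphi_{u^{-1}}$ maps the $w$-summand into the $w'$-summand. Therefore
$$e_\mu\varphi_{u^{-1}}v=1\otimes(\varphi_{u^{-1}}\varphi_u)v_u.$$
This is nonzero, because $\varphi_{u^{-1}}\varphi_ue_\mu$ divides $D_\mu$ in $Pe_\mu$.

**Step 3: part 3.** Multiplication gives a surjection
$$\bar Re_\mu\otimes_{C_\mu}e_\mu\bar R\longrightarrow J_{\ge\mu}/J_{>\mu}.$$
It becomes an isomorphism after left multiplication by $e_\mu$. By Step 1, its source is a finite direct sum of copies of $\Delta(\mu)$. Its kernel is killed by $e_\mu$, so the kernel is zero by Step 2.

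**Step 4: part 1.** Let $\alpha\in\Gamma_s$. Choose the total order so that the minimal type $(\alpha)$ comes first. By Step 1, the ideal $J=J_{>(\alpha)}$ is the kernel of $R\to C(\alpha)$.

By Step 3, $J$ is filtered by modules $\Delta(\mu)$ in which $\mu$ has at least two entries. By (5) these have depth at least $2$. So the local cohomology group $H^1_{\mathfrak m}(J)$ vanishes. Also $H^0_{\mathfrak m}(R)=0$. The long exact sequence gives
$$H^0_{\mathfrak m}(C(\alpha))=0.\tag{6}$$

Let $E\subset C(\alpha)$ be the submodule of elements killed by a power of $X_\alpha$. For any nontrivial decomposition $\alpha=\beta+\gamma$, the element $X_\alpha$ acts on $F(C(\alpha))$ as $X_\beta\otimes X_\gamma$. This action is injective, by induction and Lemma 5(a). Hence $F(E)=0$. Lemma 6 shows that $E$ is finite-dimensional, and then (6) gives $E=0$.

Thus each $x_r$ acts injectively. Each $e(\nu)C(\alpha)$ is then a torsion-free graded $k[x_r]$-module that is bounded below, so it is free.

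Finally, suppose that $\alpha$ is not a sum of two nonzero elements of $\Gamma_s$. Then every $F(C(\alpha))$ vanishes. By Lemma 6, $C(\alpha)/X_\alpha C(\alpha)$ is finite-dimensional. So is its quotient $C(\alpha)/x_rC(\alpha)$, and the rank is finite. ∎

## 5. Proof of Theorem A

**Lemma 7.** *We have $\operatorname{depth}\Delta(\mu)\ge\ell(\mu)$.*

*Proof.* Let $\gamma\in\Gamma_s$. By Lemma 1, $C(\gamma)$ is a summand of a finite direct sum of nonzero modules $C(\gamma)e_\rho$, with $\rho$ a weakly decreasing sequence of roots. The first term of $\rho$ is a prefix and the last is a suffix. So all its terms have class $s$, and there are at least $\ell(\gamma)$ of them.

By Lemma 2(a), $\Delta(\mu)$ is therefore a summand of a finite direct sum of products $C(\rho_1)\circ\dots\circ C(\rho_l)$ with $l\ge\ell(\mu)$. Apply (5). ∎

**The case $\lambda\not\le\mu$.** Multiply the filtration of Theorem C on the right by $e_\lambda$. The layer indexed by a type $\kappa$ then lies in $\operatorname{add}\Delta(\kappa)$. If this layer is nonzero, the anti-involution gives $e_\lambda\Delta(\kappa)\ne0$, so $\lambda\le\kappa$. We obtain an exact sequence
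$$0\to N\to Re_\lambda\to\Delta(\lambda)\to0,$$
where $N$ is filtered by modules in $\operatorname{add}\Delta(\kappa)$ with $\kappa>\lambda$.

Each such $\kappa$ satisfies $\kappa\not\le\mu$. Also $\operatorname{Hom}(Re_\lambda,\Delta(\mu))=0$ by Lemma 2(c). Descending induction on $\lambda$ now shows that all the Ext groups vanish.

**The case $\lambda\le\mu$.** We use induction on the height. Put $c=c(\lambda,\mu)$ and $E^j=\operatorname{Ext}^j(\Delta(\lambda),\Delta(\mu))$. By the definition of $c$,
$$c\le\ell(\mu)-1,\qquad c\le c(\lambda',\mu')+c(\lambda'',\mu'')\tag{7}$$
whenever $\lambda=\lambda'+\lambda''$ and $\mu=\mu'+\mu''$ with matching nonzero weights.

Let $j<c$. By (7), induction and the Künneth formula,
$$\operatorname{Ext}^j\bigl(\Delta(\lambda')\boxtimes\Delta(\lambda''),\ \Delta(\mu')\boxtimes\Delta(\mu'')\bigr)=0$$
for all such decompositions. This remains true after inverting $D$. Lemma 5(b) and (4) now give $A_{\beta,\gamma}\otimes E^j=0$ for every nontrivial decomposition $\alpha=\beta+\gamma$. By Lemma 6, $E^j$ has Krull dimension at most $1$.

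Suppose that $j<c$ is minimal with $E^j\ne0$. Apply $\operatorname{Hom}(-,\Delta(\mu))$ to a resolution of $\Delta(\lambda)$ by graded free modules of finite rank. This gives a complex $G^\bullet$ whose terms have depth at least $\ell(\mu)$, by Lemma 7. By the minimality of $j$, the sequence
$$0\to G^0\to\dots\to G^j\to N\to0,\qquad N=G^j/dG^{j-1},$$
is exact. The depth lemma and (7) give
$$\operatorname{depth}N\ge\ell(\mu)-j\ge2.$$
Every nonzero submodule of $N$ has Krull dimension at least $\operatorname{depth}N$ [BH, Proposition 1.2.13]. But $E^j\subset N$ has dimension at most $1$. This contradiction proves Theorem A. ∎

We also obtain a strengthening of the torsion-freeness assertion in [KS, Theorem C].

**Corollary 8.** *In finite type, let $\lambda<\mu$ and take the $\mathbb Z_p$-forms of standard modules from [KS, §4.2]. Then $\operatorname{Ext}^j(\Delta(\lambda)_{\mathbb Z_p},\Delta(\mu)_{\mathbb Z_p})$ is zero for $j<c(\lambda,\mu)$, and torsion-free for $j=c(\lambda,\mu)$.*

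*Proof.* The universal coefficient theorem [KS, §4.1] gives exact sequences
$$0\to E^j_{\mathbb Z_p}\otimes\mathbb F_p\to E^j_{\mathbb F_p}\to\operatorname{Tor}_1(E^{j+1}_{\mathbb Z_p},\mathbb F_p)\to0.$$
The middle term vanishes for $j<c(\lambda,\mu)$. Apply Nakayama's lemma in each internal degree. ∎

## 6. Proof of Theorem B

Fix a quiver of type ADE, and let $M(\beta)$ be its indecomposable complex representation of dimension $\beta$. A convex order is *adapted* to the quiver if
$$\operatorname{Hom}(M(\beta),M(\gamma))=0\ \text{ for }\beta\prec\gamma,\qquad\operatorname{Ext}^1(M(\beta),M(\gamma))=0\ \text{ for }\beta\succeq\gamma.$$
The diagram is a tree, so after rescaling generators we may assume that $Q_{ij}=\pm(u-v)$ for adjacent vertices.

Write a type as a sequence of roots $\mu=(\beta_1\succeq\dots\succeq\beta_m)$, so that $m=\ell(\mu)$. Let $L(\beta)$ be the simple cuspidal module, and put
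$$M(\mu)=\bigoplus_bM(\beta_b),\qquad\bar\Delta(\mu)=L(\beta_1)\circ\dots\circ L(\beta_m).$$
Let $O_\mu$ be the orbit of $M(\mu)$ in the space of representations. We use four known results.

* **(G1)** [Bo] If $\dim\operatorname{Hom}(M(\lambda),Y)\le\dim\operatorname{Hom}(M(\mu),Y)$ for all indecomposable $Y$, and $\lambda,\mu$ have equal weight, then $O_\mu\subset\overline{O_\lambda}$.
* **(G2)** Let $\pi$ be Lusztig's proper map, whose fibre over $x$ is the variety of composition series of $x$. Let $\mathcal L$ be $\pi_*\mathbb C$, shifted on each component so as to be self-dual. Over $\mathbb C$, the algebra $R(\alpha)$ is the equivariant Ext algebra of $\mathcal L$ [VV]. For $x\in O_\mu$, the module $H^\bullet(i_x^!\mathcal L)$ is the proper standard module $\bar\Delta(\mu)$ [Ka; BKM, §3].
* **(G3)** $L(\beta)$ is absolutely irreducible. Its version over $\mathbb F_p$ is the reduction of a lattice in its version over $\mathbb Q_p$ [KS, §§2.2, 4.1].
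* **(G4)** Every finitely generated graded $C(\beta)$-module is the direct sum of a projective $C(\beta)$-module and a finite-dimensional module [BKM, §3.1; KS, §2.2].

**Lemma 9.** *For types of equal weight, the following are equivalent over every field:*

1. $\lambda\le\mu$;
2. $O_\mu\subset\overline{O_\lambda}$;
3. $\operatorname{Hom}(\bar\Delta(\lambda),\bar\Delta(\mu))\ne0$.

*Proof.* 1⇒2. Fix a root $\xi$, and let $U=\{\beta:\beta\succeq\xi\}$. The Euler form
$$\theta(\beta)=\dim\operatorname{Hom}(M(\beta),M(\xi))-\dim\operatorname{Ext}^1(M(\beta),M(\xi))$$
is linear in $\beta$. It is nonnegative on $U$ and nonpositive on the other roots. Hence $\theta(\lambda_U)\le\theta(\mu_U)$. By adaptedness, $\theta(\mu_U)=\dim\operatorname{Hom}(M(\mu),M(\xi))$, and likewise for $\lambda$. Apply (G1).

2⇒3. First take $k=\mathbb C$. We use the specialization map; compare [CEFF]. Choose $x\in O_\mu$, a sufficiently small analytic neighbourhood $V$ of $x$, and a point $y\in V\cap O_\lambda$. Restriction of sections of the Verdier dual $\mathbb D\mathcal L$ gives a map of right $R(\alpha)$-modules
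$$H^\bullet(i_x^*\mathbb D\mathcal L)\cong H^\bullet(V,\mathbb D\mathcal L)\longrightarrow H^\bullet(i_y^*\mathbb D\mathcal L).$$
Since $\mathbb D\mathcal L\cong\mathcal L$, the underlying linear map is the restriction $H^\bullet(\pi^{-1}V)\to H^\bullet(\pi^{-1}y)$. It sends $1$ to $1$, and $\pi^{-1}y$ is nonempty, so it is nonzero. By (G2), its dual is a nonzero map $\bar\Delta(\lambda)\to\bar\Delta(\mu)$.

Hom commutes with field extension, so the assertion holds in characteristic zero. Over $\mathbb Q_p$, rescale a nonzero map so that it preserves the lattices induced from (G3) and is not divisible by $p$. Its reduction proves the assertion in characteristic $p$.

3⇒1. The module $\bar\Delta(\lambda)$ is generated by $e_\lambda\bar\Delta(\lambda)$, so $e_\lambda\bar\Delta(\mu)\ne0$. Every word of $\bar\Delta(\mu)$ is a word of $\Delta(\mu)$. Apply Lemma 2(c). ∎

Now let $\lambda\le\mu$ and $c=c(\lambda,\mu)$. By Theorem A, it suffices to find a nonzero Ext group in some degree $j\le c$.

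For a module $M$, let $M_z=k[z]\otimes M$, with every $x_a$ acting as $x_a+z$ [KKK, §1.3]. On $L(\beta)_z$, the element $x_1$ acts as $z$ plus a nilpotent operator. So this module is finitely generated and has no nonzero finite-dimensional graded submodule. By (G4), it is projective over $C(\beta)$. Lemma 2(a) then shows that
$$N(\mu)=L(\beta_1)_{z_1}\circ\dots\circ L(\beta_m)_{z_m}$$
lies in $\operatorname{add}\Delta(\mu)$. It is finite free over $k[z_1,\dots,z_m]$.

Choose decompositions $\lambda=\sum_{t=1}^r\lambda^t$ and $\mu=\sum_{t=1}^r\mu^t$ with $\lambda^t\le\mu^t$ and $c=m-r$. Assign the parts of $\mu$ to the $\mu^t$ accordingly. Set $z_b=y_t$ whenever $\beta_b$ is assigned to $\mu^t$. The resulting module $N'(\mu)$ is the quotient of $N(\mu)$ by a regular sequence of $c$ linear forms, and it is finite free over $k[y_1,\dots,y_r]$. Define $N'(\lambda)$ in the same way.

Extend scalars to $K=k(y_1,\dots,y_r)$. Intertwiners give module maps in both directions between $L(\beta)_{y_t}\circ L(\gamma)_{y_u}$ and $L(\gamma)_{y_u}\circ L(\beta)_{y_t}$ [KKK, §1.3]. By (F3), their composites are induced by products of operators of the form $\pm(y_t-y_u)$ plus a nilpotent, up to nonzero constants. So these maps are isomorphisms over $K$ when $t\ne u$. Reordering the factors gives
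$$N'(\mu)\otimes K\cong\bigl(\bar\Delta(\mu^1)_{y_1}\circ\dots\circ\bar\Delta(\mu^r)_{y_r}\bigr)\otimes K,$$
and likewise for $\lambda$.

Lemma 9 supplies nonzero maps $\bar\Delta(\lambda^t)\to\bar\Delta(\mu^t)$. Their induction product is nonzero by (F1). Clearing denominators gives a nonzero map $N'(\lambda)\to N'(\mu)$. Since $N'(\lambda)$ is a quotient of a module in $\operatorname{add}\Delta(\lambda)$, we obtain
$$\operatorname{Hom}(\Delta(\lambda),N'(\mu))\ne0.\tag{8}$$

Suppose that $\operatorname{Ext}^j(\Delta(\lambda),\Delta(\mu))=0$ for all $j\le c$. Then the same holds with $N(\mu)$ in place of $\Delta(\mu)$. By the long exact sequence, dividing by one element of the regular sequence shortens this vanishing range by at most one. After $c$ steps we get $\operatorname{Hom}(\Delta(\lambda),N'(\mu))=0$, contradicting (8). This proves Theorem B. ∎

## References

[BH] W. Bruns, J. Herzog, *Cohen–Macaulay rings*, Cambridge University Press.

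[BKM] J. Brundan, A. Kleshchev, P. McNamara, *Homological properties of finite type Khovanov–Lauda–Rouquier algebras*, Duke Math. J. 163 (2014).

[BKS] D. Buursma, A. Kleshchev, D. Steinberg, *Some extension algebras for standard modules over KLR algebras of type A*, arXiv:1906.11380.

[Bo] K. Bongartz, *On degenerations and extensions of finite dimensional modules*, Adv. Math. 121 (1996).

[CEFF] G. Cerulli Irelli, F. Esposito, X. Fang, G. Fourier, *Specialization map for quiver Grassmannians*.

[Ka] S. Kato, *Poincaré–Birkhoff–Witt bases and Khovanov–Lauda–Rouquier algebras*, Duke Math. J. 163 (2014); corrected version arXiv:1203.5254v5.

[KKK] S.-J. Kang, M. Kashiwara, M. Kim, *Symmetric quiver Hecke algebras and R-matrices of quantum affine algebras*, Invent. Math. 211 (2018); arXiv:1304.0323.

[KL] M. Khovanov, A. Lauda, *A diagrammatic approach to categorification of quantum groups I, II*, Represent. Theory 13 (2009); Trans. Amer. Math. Soc. 363 (2011).

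[KM] A. Kleshchev, R. Muth, *Stratifying KLR algebras of affine ADE types*, arXiv:1511.05511.

[KP] M. Kashiwara, E. Park, *Affinizations and R-matrices for quiver Hecke algebras*, arXiv:1505.03241.

[KS] A. Kleshchev, D. Steinberg, *Homomorphisms between standard modules over finite-type KLR algebras*, Compos. Math. 153 (2017); numbering as in arXiv:1505.04222.

[Mc] P. McNamara, *Representations of Khovanov–Lauda–Rouquier algebras III: symmetric affine type*, Math. Z. 287 (2017).

[MM] R. Maksimau, A. Minets, *Stratifying quiver Schur algebras via ersatz parity sheaves*, arXiv:2504.17430.

[Mu] H. Murata, *Affine highest weight structures on module categories over quiver Hecke algebras*, arXiv:2412.12903.

[Ro] R. Rouquier, *2-Kac–Moody algebras*, arXiv:0812.5023.

[TW] P. Tingley, B. Webster, *Mirković–Vilonen polytopes and Khovanov–Lauda–Rouquier algebras*, Compos. Math. 152 (2016).

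[VV] M. Varagnolo, E. Vasserot, *Canonical bases and KLR-algebras*, J. Reine Angew. Math. 659 (2011).

[We] B. Webster, *Unfurling Khovanov–Lauda–Rouquier algebras*.
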